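\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Dilations of unconditional Schauder frames]
{Dilations of unconditional Schauder frames in $L^p$ spaces, entropy and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Tselishchev, every unconditional Schauder frame in a Hilbert space is a projection of an unconditional basis of a larger Hilbert space. We prove that the $L^p$ analogue of this theorem fails for all $1<p<\infty$, $p\ne2$, and that no algorithm can tell for which frames of an explicit family it holds. We also prove that it is undecidable whether a Banach space, defined by mixed norms with finitely many power weights, is isomorphic to $\ell^p$. These results come from an exact formula: the growth exponent of the $L^p$-factorization constants of such norms is $|1/2-1/p|$ times a distance to the cone of Shannon entropy functions.
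\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $V$ be a separable complex Banach space. A sequence of pairs $\{(x_k,y_k)\}\subset V\times V^*$ is an \emph{unconditional Schauder frame} if
\begin{equation}
u=\sum_k y_k(u)\,x_k\qquad\text{for every } u\in V,
\end{equation}
with unconditional convergence. We say that the frame \emph{dilates} to a Banach space $Z$ if $Z$ has an unconditional basis $\{z_k\}$, with coordinate functionals $\{z_k^*\}$, and there are bounded operators $A:V\to Z$ and $B:Z\to V$ such that
\begin{equation}\label{eq:dilation}
Bz_k=x_k,\qquad A^*z_k^*=y_k .
\end{equation}
In this case $BA=\id$. Thus $V$ is a complemented subspace of $Z$, and the frame is the projection of the basis onto it.

Casazza, Han and Larson \cite{CHL99} showed that a dilation always exists. Their space $Z$ is abstract, and one would like to choose it in the same class as $V$; see \cite{HLLL14} and \cite{FHLS26} for this dilation theory. In a Hilbert space every normalized unconditional basis is a Riesz basis. Hence a frame in a Hilbert space dilates to a Hilbert space exactly when it can be rescaled to a pair of Bessel sequences. Stoeva and Balazs \cite{SB13} conjectured that such a rescaling is always possible, and Tselishchev \cite{Tse25} proved this.

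\subsection{}
Unconditional Schauder frames are often used in $L^p$ spaces, where they take the place of Hilbert space frames, see e.g. \cite{FOSZ14} and \cite{LT26}. Does Tselishchev's theorem extend to this setting? Let us say that a frame has an \emph{$L^p$-dilation} if it dilates to a space which is isomorphic to a complemented subspace of some $L^p(\mu)$. Even this weak form of the extension is false.

\begin{thm}\label{thm:frame}
Let $1<p<\infty$, $p\ne2$. Then each of the spaces $\ell^p$ and $L^p[0,1]$ has an unconditional Schauder frame with no $L^p$-dilation.
\end{thm}

One may then look for a criterion for the existence of an $L^p$-dilation. Our main result shows that there is no effective criterion, even for a very concrete family of frames. The same holds for a more classical problem, that of recognizing the space $\ell^p$.

Put $[d]=\{1,\dots,d\}$. By a \emph{polymatroid} we mean an integer-valued nondecreasing function $h$ on the subsets of $[d]$ such that $h(\emptyset)=0$, $h(\{i\})\ge1$ and
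\[
h(I)+h(J)\ge h(I\cup J)+h(I\cap J).
\]
It is a \emph{matroid} if $h(\{i\})=1$ for all $i$, and its \emph{rank} is $h([d])$. For an integer $n\ge2$ let
\[
K_i=[n^{h(\{i\})}],\qquad K=K(n)=K_1\times\dots\times K_d,\qquad K_I=\prod_{i\in I}K_i .
\]
The fibers of the projection $K\to K_I$ will be called \emph{$I$-cells}. For $p>2$ we denote by $E_{n,p}(h)$ the space $\C^K$ with the norm
\begin{equation}\label{eq:norm}
\|a\|=\max_{I\subset[d]}\Big(\frac{|K_I|}{n^{h(I)}}\Big)^{\frac12-\frac1p}\|a\|_I,
\qquad
\|a\|_I=\Big(\sum_{I\text{-cells }S}\Big(\sum_{k\in S}|a_k|^2\Big)^{p/2}\Big)^{1/p}.
\end{equation}
For $1<p<2$ we put $E_{n,p}(h)=E_{n,q}(h)^*$, where $1/p+1/q=1$. Finally, let
\[
X_p(h)=\Big(\bigoplus_{n\ge2}E_{n,p}(h)\Big)_{\ell^p}.
\]
This space has a $1$-unconditional basis, and it is described by a finite table of integer exponents. In Section~\ref{sec:dil} we attach to the same table an explicit unconditional Schauder frame $\Fr_p(h)$ in $\ell^p$.

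\begin{thm}\label{thm:main}
Fix $1<p<\infty$, $p\ne2$. There is no algorithm which, given a matroid $h$ of rank $3$, decides whether $X_p(h)$ is isomorphic to $\ell^p$. There is also no algorithm which decides whether $\Fr_p(h)$ has an $L^p$-dilation.
\end{thm}

\subsection{}
Behind both theorems is a connection between complemented subspaces of $L^p$ and information theory. For a finite-dimensional space $E$ let
\[
\gamma_p(E)=\inf\{\|T\|\cdot\|R\|:\ T:E\to L^p(\mu),\ R:L^p(\mu)\to E,\ RT=\id\}.
\]
If $\pi$ is a probability distribution on a product of $d$ finite sets, let $H_\pi(I)$ be the Shannon entropy of its marginal on the coordinates from $I$. Let $\Ent_d$ be the closure of the set of all functions $H_\pi$. It is a convex cone \cite{ZY97}, usually denoted by $\overline{\Gamma^*_d}$. We write $\osc f=\max_If(I)-\min_If(I)$ and put
\begin{equation}\label{eq:delta}
\delta(h)=\min\{\osc(h-f):\ f\in\Ent_d,\ f(\{i\})\le h(\{i\})\text{ for all }i\}.
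\end{equation}
The minimum is taken over a compact set, so $\delta(h)=0$ if and only if $h\in\Ent_d$.

\begin{thm}\label{thm:entropy}
For every $1<p<\infty$, $p\neq2$, and every polymatroid $h$,
\begin{equation}
\lim_{n\to\infty}\frac{\log\gamma_p(E_{n,p}(h))}{\log n}=\Big|\frac12-\frac1p\Big|\cdot\delta(h).
\end{equation}
\end{thm}

Norms of the form \eqref{eq:norm} go back to Rosenthal \cite{Ros70} and Schechtman \cite{Sch75}. Their results show that one gets uniformly complemented subspaces of $L^p$ when the weights are multiplicative in $I$. Alspach and Tong \cite{AT03} proposed general norms given by partitions and weights as a framework for classifying the complemented subspaces of $L^p$. By Theorem~\ref{thm:entropy}, a quantitative classification of this kind must contain a description of $\Ent_d$. We are not aware of an earlier link between these two problems.

The undecidability of questions about entropy functions was discovered by Li \cite{Li23} and by K\"uhne and Yashfe \cite{KY22}, and Yashfe \cite{Yas25} proved that membership in $\Ent_d$ is undecidable. For Theorem~\ref{thm:main} we need a version of these results with a gap, namely Theorem~\ref{thm:matroid} below, and we give a short direct proof of it.

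The new ingredient in Theorem~\ref{thm:entropy} is the lower estimate. It extracts a probability distribution from an arbitrary factorization through $L^p$ and computes all its entropies up to a bounded error. The upper estimate combines Rosenthal's inequality with a construction of Chan and Yeung.

\section{Preliminaries and reduction of the main theorems}

\subsection{}
It is enough to consider $p>2$. Indeed, $\gamma_p(E)=\gamma_q(E^*)$ and $X_p(h)^*=X_q(h)$. If $\{(x_k,y_k)\}$ dilates to a reflexive space $Z$, then $\{(y_k,x_k)\}$ is an unconditional Schauder frame which dilates to $Z^*$. All frames constructed below dilate to reflexive spaces, so for $p<2$ we define $\Fr_p(h)$ by interchanging the two entries in each pair of $\Fr_q(h)$.

From now on we fix $p>2$ and put
\[
q=\frac{p}{p-1},\qquad \theta=\frac12-\frac1p=\frac1q-\frac12,\qquad E_n=E_{n,p}(h).
\]
The letter $C$ denotes constants which do not depend on $n$. Logarithms are natural.

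\subsection{}
Let $\eps_k$ be independent random signs. We use Khintchine's inequalities in the form
\begin{equation}\label{eq:khin}
\begin{gathered}
\Big(\sum|a_k|^2\Big)^{1/2}\le\Big(\E\Big|\sum\eps_ka_k\Big|^p\Big)^{1/p}\le C\Big(\sum|a_k|^2\Big)^{1/2},\\
\frac12\Big(\sum|a_k|^2\Big)^{1/2}\le\Big(\E\Big|\sum\eps_ka_k\Big|^q\Big)^{1/q}\le\Big(\sum|a_k|^2\Big)^{1/2}.
\end{gathered}
\end{equation}
We also use Rosenthal's inequality \cite{Ros70}: if the random variables $\eta_j\ge0$ are independent, then
\begin{equation}\label{eq:ros}
\E\Big(\sum_j\eta_j\Big)^{p/2}\le C\Big\{\sum_j\E\eta_j^{p/2}+\Big(\sum_j\E\eta_j\Big)^{p/2}\Big\}.
\end{equation}
In both places $C$ depends only on $p$.

\subsection{}
It is convenient to allow arbitrary weights in \eqref{eq:norm}. Given positive numbers $r=(r_I)_{I\subset[d]}$, put
\begin{equation}
\|a\|_r=\max_I\ (|K_I|/r_I)^\theta\,\|a\|_I .
\end{equation}
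The norm of $E_n$ corresponds to $r_I=n^{h(I)}$. If $Q\subset K$ is nonempty, we denote by $Q_I$ its projection to $K_I$, and we write $\|\cdot\|_Q$ for the norm with $r_I=|Q_I|$. In both cases $r_I$ and $|K_I|/r_I$ are nondecreasing in $I$.

Let $M_I=|K|/|K_I|$ be the size of an $I$-cell. A \emph{signed $I$-cell} is a vector which equals $\pm1$ at each point of one $I$-cell and vanishes elsewhere. For such a vector $a$ we have $\|a\|_J=M_I^{1/p}M_{I\cup J}^\theta$. By the monotonicity just mentioned,
\[
\frac{|K_J|}{r_J}M_{I\cup J}\le\frac{|K|}{r_{I\cup J}}\le\frac{|K|}{r_I},
\]
with equality for $J=I$. Therefore, in both cases,
\begin{equation}\label{eq:cell}
\|a\|_r=M_I^{1/p}\,(|K|/r_I)^\theta\qquad\text{for every signed $I$-cell }a.
\end{equation}

\subsection{}
We call a nonempty set $Q\subset K$ \emph{uniform} if for each $I$ all fibers of the map $Q\to Q_I$ have the same size. Such sets are also known as quasi-uniform. Products of subsets of the $K_i$ are uniform, and so are linear subspaces of products of finite vector spaces. The next lemma is essentially due to Chan and Yeung \cite{CY02}.

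\begin{lem}\label{lem:types}
Suppose that $f\in\Ent_d$ and $f(\{i\})\le h(\{i\})$ for all $i$. Then there are uniform sets $Q\subset K(n)$ such that $|Q_I|=n^{f(I)+o(1)}$ as $n\to\infty$ for every $I$.
\end{lem}

\begin{proof}
Fix $\eps>0$. Choose a distribution $\pi$ with rational probabilities on a finite set $A_1\times\dots\times A_d$ so that $|H_\pi(I)-f(I)|\le\eps$ for all $I$. Let $N$ be the largest multiple of the common denominator of these probabilities which does not exceed $(1+\eps)^{-1}\log n$. Let $Q\subset A_1^N\times\dots\times A_d^N$ consist of those sequences of $N$ points in which each point $a$ occurs $N\pi(a)$ times.

The group of permutations of $[N]$ acts transitively on $Q$ and commutes with the projections. Hence $Q$ is uniform, and $Q_I$ is the set built in the same way from the marginal of $\pi$. The usual estimates of multinomial coefficients give
\[
NH_\pi(I)-O(\log N)\le\log|Q_I|\le NH_\pi(I).
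\]
Since $h(\{i\})\ge1$, we get $|Q_{\{i\}}|\le n^{h(\{i\})}$, so we may identify $Q_{\{i\}}$ with a subset of $K_i$. Moreover, $\log|Q_I|/\log n\to H_\pi(I)/(1+\eps)$. It remains to let $\eps$ tend to zero slowly with $n$.
\end{proof}

\subsection{}\label{sub:reduction}
Theorems~\ref{thm:frame} and~\ref{thm:main} will be deduced from two statements. The first one places our two problems between exact and approximate realizability of $h$ by entropies.

\begin{thm}\label{thm:chain}
For a polymatroid $h$, each of the following conditions implies the next one.
\begin{enumerate}
\item[(a)] For some $m\ge2$ there is a uniform set $Q\subset K(m)$ with $|Q_I|=m^{h(I)}$ for all $I$.
\item[(b)] The space $X_p(h)$ is isomorphic to $\ell^p$.
\item[(c)] The frame $\Fr_p(h)$ has an $L^p$-dilation.
\item[(d)] $h\in\Ent_d$.
\end{enumerate}
\end{thm}

The second one puts the word problem for groups between (a) and (d).

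\begin{thm}\label{thm:matroid}
There is an algorithm which, given a finite presentation of a group $G$ and a word $w$ in its generators, produces a matroid $h$ of rank $3$ with the following properties. If $w\ne1$ in some finite quotient of $G$, then $h$ satisfies \textup{(a)}. If $w=1$ in $G$, then $h$ does not satisfy \textup{(d)}.
\end{thm}

Let us deduce Theorem~\ref{thm:main}. We use a theorem of Kharlampovich, Myasnikov and Sapir \cite{KMS17}: for every recursive function $t$ there is a finitely presented residually finite group whose word problem cannot be solved in time $O(t(s))$ on words of length $s$.

Suppose that (b) or (c) is decidable for matroids of rank $3$. Composing with Theorem~\ref{thm:matroid}, we get an algorithm which halts on every pair consisting of a presentation and a word. By Theorem~\ref{thm:chain}, it solves the word problem whenever the group is residually finite. Its maximal running time $t(s)$ on inputs of length at most $2s$ is a recursive function. For a fixed presentation, a sufficiently long word of length $s$ gives an input of length at most $2s$. This contradicts the quoted theorem.

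\subsection{}\label{sub:vamos}
For Theorem~\ref{thm:frame} we need only one polymatroid which fails (d), and there is a well-known example with $d=4$. The inequality of Zhang and Yeung \cite{ZY98} says that every $f\in\Ent_4$ satisfies
\begin{equation}\label{eq:ZY}
\begin{gathered}
3f(13)+3f(14)+3f(34)+f(23)+f(24)\\
\ge f(1)+2f(3)+2f(4)+f(12)+4f(134)+f(234),
\end{gathered}
\end{equation}
where we have omitted braces and commas. Let $h$ be the V\'amos polymatroid. It equals $2$ on singletons, $3$ on the pairs other than $\{1,2\}$, and $4$ on the remaining nonempty sets. For $f=h$ the two sides of \eqref{eq:ZY} are $33$ and $34$, so $h\notin\Ent_4$. By Theorem~\ref{thm:chain}, the frame $\Fr_p(h)$ in $\ell^p$ has no $L^p$-dilation.

The space $L^p[0,1]$ is isomorphic to $\ell^p\oplus L^p[0,1]$. In this sum, take the union of $\Fr_p(h)$ and the Haar basis with its coordinate functionals. If this frame had an $L^p$-dilation, then the part of the basis which corresponds to $\Fr_p(h)$ would span an $L^p$-dilation of $\Fr_p(h)$. This proves Theorem~\ref{thm:frame}.

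\subsection{Remarks}

1. The coefficients on each side of \eqref{eq:ZY} add up to $11$, so $\delta(h)\ge1/11$ for the V\'amos polymatroid. Lemma~\ref{lem:lower} below then gives $\gamma_p(E_n)\ge\frac12n^{\theta/11}$, while $\dim E_n=n^8$.

2. For $d\le3$ every polymatroid belongs to $\Ent_d$ \cite{ZY97}, so $\gamma_p(E_n)=n^{o(1)}$. For $d\ge4$ the cone $\Ent_d$ is not polyhedral \cite{Mat07}.

3. If ZFC is consistent, then there is a matroid $h$ of rank $3$ for which the statement ``$X_4(h)$ is isomorphic to $\ell^4$'' is independent of ZFC. Otherwise a search for a proof or a refutation would always halt. Both cases of Theorem~\ref{thm:matroid} have finite certificates, so in these cases the search would give the correct answer, and the argument of Subsection~\ref{sub:reduction} would apply.

4. We do not know whether conditions (b), (c) and (d) are equivalent. All our proofs work for real scalars as well.

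\medskip

We now turn to Theorem~\ref{thm:entropy}. Theorems~\ref{thm:matroid} and~\ref{thm:chain} are proved in Sections~\ref{sec:matroid} and~\ref{sec:dil}.

\section{The proof of Theorem~\ref{thm:entropy}}

\subsection{}
We begin by showing that every uniform set produces a well complemented subspace of $L^p$. When $Q$ is a product set, this is the construction of Rosenthal and Schechtman.

\begin{lem}\label{lem:upper}
Let $Q\subset K$ be uniform. Then there are a finite probability space $\Omega$ and linear maps $T:\C^K\to L^p(\Omega)$ and $R:L^p(\Omega)\to\C^K$ such that
\[
RT=\id,\qquad\|Ta\|_p\le C\|a\|_Q,\qquad\|Rf\|_Q\le\|f\|_p,
\]
where $C$ depends only on $p$ and $d$.
\end{lem}

\begin{proof}
Put $\lambda_I=|K_I|/|Q_I|$. Let $\Omega$ carry uniformly distributed random maps $\phi_i:K_i\to K_i$, $i\in[d]$, and random signs $\eps_k$, $k\in K$, all of them independent. Define
\[
\xi_k=\lambda_{[d]}\,\mathbf 1_Q(\phi_1(k_1),\dots,\phi_d(k_d)),\qquad\psi_k=\eps_k\sqrt{\xi_k}.
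\]
The system $\{\psi_k\}$ is orthonormal. We put $Ta=\sum_ka_k\psi_k$ and $Rf=(\E f\psi_k)_{k\in K}$, so that $RT=\id$.

Let $\E_J$ denote the average over the maps $\phi_i$ with $i\in J$. Since $Q$ is uniform,
\begin{equation}\label{eq:cond}
\E_{[d]\setminus I}\,\xi_k=\lambda_I\,\mathbf 1_{Q_I}\big((\phi_i(k_i))_{i\in I}\big).
\end{equation}
The event on the right has probability $1/\lambda_I$, and it is the same for all $k$ in one $I$-cell.

To estimate $T$, we claim that for $0\le j\le d$
\begin{equation}\label{eq:iter}
\E\Big(\sum_k|a_k|^2\xi_k\Big)^{p/2}\le C^j\sum_{I\subset[j]}\ \sum_{I\text{-cells }S}\E\Big(\sum_{k\in S}|a_k|^2\,\E_{[j]\setminus I}\,\xi_k\Big)^{p/2}.
\end{equation}
This iteration of Rosenthal's inequality is standard for $U$-statistics, cf. \cite{GLZ00}. For $j=0$ it is an identity. To pass from $j$ to $j+1$, split the inner sum according to the value of $k_{j+1}$. When all maps $\phi_i$ with $i\ne j+1$ are fixed, the resulting summands are independent. We apply \eqref{eq:ros} to them. Its two terms become the terms of \eqref{eq:iter} for $j+1$ which are indexed by $I\cup\{j+1\}$ and by $I$.

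Now \eqref{eq:khin}, \eqref{eq:iter} with $j=d$, and \eqref{eq:cond} give
\[
\|Ta\|_p^p\le C\sum_I\lambda_I^{p/2-1}\|a\|_I^p\le C2^d\|a\|_Q^p .
\]

To estimate $R$, fix $I$ and $b\in\C^K$. We use \eqref{eq:khin}, then the subadditivity and concavity of $t^{q/2}$, and finally \eqref{eq:cond}:
\begin{align*}
\E\Big|\sum_kb_k\psi_k\Big|^q&\le\E\Big(\sum_k|b_k|^2\xi_k\Big)^{q/2}
\le\sum_{I\text{-cells }S}\E\Big(\sum_{k\in S}|b_k|^2\,\E_{[d]\setminus I}\,\xi_k\Big)^{q/2}\\
&=\lambda_I^{-q\theta}\sum_{I\text{-cells }S}\Big(\sum_{k\in S}|b_k|^2\Big)^{q/2}.
\end{align*}
By duality, $\lambda_I^\theta\|Rf\|_I\le\|f\|_p$. This holds for every $I$, so the lemma is proved.
\end{proof}

Let $f$ attain the minimum in \eqref{eq:delta}, and take the sets $Q$ from Lemma~\ref{lem:types}. The ratio $\|a\|_{E_n}/\|a\|_Q$ lies between the smallest and the largest of the numbers $(|Q_I|/n^{h(I)})^\theta$. Hence Lemma~\ref{lem:upper} gives
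\begin{equation}\label{eq:upper}
\gamma_p(E_n)\le n^{\theta\delta(h)+o(1)}.
\end{equation}

\subsection{}
The opposite estimate is the central step of the paper. For the application to frames it matters that $T$ has to be controlled only on signed cells.

\begin{lem}\label{lem:lower}
Let $T:E_n\to L^p(\mu)$ and $R:L^p(\mu)\to E_n$ be operators with $RT=\id$. Suppose that $\|Ta\|_p\le\|a\|_{E_n}$ for every $I$ and every signed $I$-cell $a$. Then
\[
\|R\|\ge\tfrac12\,n^{\theta\delta(h)}.
\]
\end{lem}

Together with \eqref{eq:upper}, this lemma proves Theorem~\ref{thm:entropy}. The rest of the section is devoted to its proof.

Let $e_k$ and $e_k^*$ be the unit vectors of $E_n$ and $E_n^*$. Put $f_k=Te_k\in L^p(\mu)$ and $g_k=R^*e_k^*\in L^q(\mu)$, so that $\int f_kg_k\,d\mu=1$. Define
\[
u_k=|f_k|\Big/\!\int|f_kg_k|\,d\mu,\qquad v_k=|g_k|.
\]
Then $u_k\le|f_k|$ and $\int u_kv_k\,d\mu=1$. For $S\subset K$ we write
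\[
U_S=\Big(\sum_{k\in S}u_k^2\Big)^{1/2},\qquad V_S=\Big(\sum_{k\in S}v_k^2\Big)^{1/2},\qquad W_S=\sum_{k\in S}u_kv_k .
\]
By \eqref{eq:cell}, the norm of a signed $I$-cell in $E_n$ is
\begin{equation}\label{eq:alpha}
\alpha_I=M_I^{1/p}\big(|K|\,n^{-h(I)}\big)^\theta=M_I^{1/2}\big(|K_I|\,n^{-h(I)}\big)^\theta .
\end{equation}
Its norm in $E_n^*$ is at most $M_I/\alpha_I$. This follows from the Cauchy--Schwarz inequality and the term of \eqref{eq:norm} indexed by $I$. Averaging over the signs and using \eqref{eq:khin}, we obtain for every $I$-cell $S$
\begin{equation}\label{eq:UV}
\|U_S\|_p\le\alpha_I,\qquad\|V_S\|_q\le\beta_I,\qquad\text{where }\beta_I=2\|R\|\,M_I/\alpha_I .
\end{equation}

\subsection{}
Consider a random pair $(k,\omega)$ with the distribution
\[
|K|^{-1}\,u_k(\omega)v_k(\omega)\,d\mu(\omega).
\]
Until the end of this section $\E$ is the expectation with respect to it. Almost surely $u_k(\omega)>0$ and $v_k(\omega)>0$. The conditional distribution of $k$ given $\omega$ is $\pi_\omega(k)=u_k(\omega)v_k(\omega)/W_K(\omega)$. Put
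\[
H(I)=\E\,H_{\pi_\omega}(I).
\]
The cone $\Ent_d$ is closed and convex, and $\pi_\omega$ is a distribution on $K$. Therefore
\begin{equation}\label{eq:Hcone}
H\in\Ent_d,\qquad H(\{i\})\le\log|K_i|=h(\{i\})\log n .
\end{equation}

Fix $I$, and let $S=S(k)$ be the $I$-cell containing $k$. The ratio $u_kv_k/W_S$ is the conditional probability of $k$ given $\omega$ and $S$. By the chain rule for entropy,
\begin{equation}\label{eq:chain}
\E\log\frac{W_S}{u_kv_k}=H([d])-H(I).
\end{equation}

We introduce four positive random variables:
\[
Y_1=\frac{u_k^2/U_S^2}{u_kv_k/W_S},\quad
Y_2=\frac{(U_S/\alpha_I)^p}{W_S/M_I},\quad
Y_3=\frac{v_k^2/V_S^2}{u_kv_k/W_S},\quad
Y_4=\frac{(V_S/\beta_I)^q}{W_S/M_I}.
\]
Each of them has expectation at most $1$. Indeed, summing first over $k$ in a fixed cell and using \eqref{eq:UV}, we get
\[
\E Y_1\le\frac1{|K|}\sum_S\int W_S\,d\mu=1,\qquad
\E Y_2\le\frac{M_I}{|K|}\sum_S\int(U_S/\alpha_I)^p\,d\mu\le1 .
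\]
The estimates for $Y_3$ and $Y_4$ are the same.

Put $Y=Y_1^{1/2}Y_2^{1/p}$ and $Y'=Y_3^{1/2}Y_4^{1/q}$. Since $\log t\le t-1$, the functions $\log Y$ and $\log Y'$ have integrable positive parts and nonpositive expectations. On the other hand, their sum is constant, because
\[
YY'=\frac{M_I}{\alpha_I\beta_I}=\frac1{2\|R\|}.
\]
It follows that $\log Y$ is integrable and
\begin{equation}\label{eq:key}
-\log(2\|R\|)\le\E\log Y\le0 .
\end{equation}

\subsection{}
It remains to compute the expectation in \eqref{eq:key}. The function $U_S$ cancels in the definition of $Y$, and we have
\[
Y=\frac{M_I^{1/p}}{\alpha_I}\cdot\frac{u_k}{(u_kv_k)^{1/p}}\cdot\Big(\frac{W_S}{u_kv_k}\Big)^\theta .
\]
The middle factor does not depend on $I$. Its logarithm is integrable, since this is true for $Y$ and for the other two factors. Hence \eqref{eq:alpha} and \eqref{eq:chain} give
\[
\E\log Y=c+\theta\big(h(I)\log n-H(I)\big),
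\]
where the real number $c$ does not depend on $I$. As \eqref{eq:key} holds for every $I$, we conclude that
\[
\theta\cdot\osc(h\log n-H)\le\log(2\|R\|).
\]
By \eqref{eq:Hcone}, the function $f=H/\log n$ is admissible in \eqref{eq:delta}. So the left-hand side is at least $\theta\delta(h)\log n$. This proves Lemma~\ref{lem:lower} and Theorem~\ref{thm:entropy}.

\section{The proof of Theorem~\ref{thm:matroid}}\label{sec:matroid}

\subsection{}
As in \cite{KY22} and \cite{Yas25}, we encode a group by points on three lines, an idea which goes back to Dowling \cite{Dow73}. Our points will be the edges of a triangulation. The use of tilings to prove incidence theorems is also known, see \cite{FP23} and the references there.

Add a new free generator $y$ to $G$, and put $z=wyw^{-1}y^{-1}$. Take the standard $2$-complex of the presentation of $G*\langle y\rangle$ and attach one more $2$-cell along $z$. Triangulate the result and pass to the barycentric subdivision $\Delta$. Like any barycentric subdivision of a $2$-dimensional simplicial complex, $\Delta$ has two properties. Its vertices have colors $1,2,3$, with different colors at adjacent vertices, and every cycle of length $3$ in its graph bounds a triangle.

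Choose a triangle $t_0$ in the additional cell, and call all other triangles \emph{ordinary}. Let $\Delta_0$ be $\Delta$ with the interior of $t_0$ removed. Up to homotopy, this is the same as removing the additional cell. Hence $\pi_1(\Delta_0)=G*\langle y\rangle$, and the boundary of $t_0$ represents a conjugate of $z^{\pm1}$.

The ground set of our matroid consists of the three colors and all edges of $\Delta$; let $d$ be its size. We call the following subsets \emph{lines}:
\begin{itemize}
\item for each pair of colors $i,j$, the set $L_{ij}$ which consists of $i$, $j$ and all edges whose ends have these two colors;
\item for each ordinary triangle, the set of its three edges.
\end{itemize}
Put $h(I)=|I|$ if $|I|\le2$. If $|I|\ge3$, put $h(I)=2$ when $I$ is contained in a line, and $h(I)=3$ otherwise. Two distinct lines have at most one common element, so $h$ is a matroid of rank $3$. The whole construction is effective.

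\subsection{}
Suppose that $w\ne1$ in a finite quotient of $G$ of order $N$. Let $\F$ be a finite field with more than $N$ elements, and let $\rho:G\to GL_N(\F)$ be the regular representation of this quotient. Then $\rho(w)$ is the matrix of a permutation without fixed points. Let $\rho(y)$ be a diagonal matrix with distinct nonzero diagonal entries. The matrix $\rho(w)\rho(y)-\rho(y)\rho(w)$ has exactly one nonzero entry in each row and each column. Therefore $\rho(z)-1$ is invertible.

Fix a spanning tree in the graph of $\Delta$. Each oriented edge $uv$ then defines an element of $\pi_1(\Delta_0)$; let $A_{uv}$ be its image under $\rho$. We have $A_{vu}=A_{uv}^{-1}$. The product of these matrices around an ordinary triangle is $1$, and the product around $t_0$ is conjugate to $\rho(z)^{\pm1}$. These properties are preserved if we replace $A_{uv}$ by
\[
B_{uv}=s_u^{-1}s_vA_{uv},
\]
where $s_v$ are nonzero scalars attached to the vertices. We choose the scalars so that the following matrices are invertible (the subscripts indicate the colors):
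\begin{align}
&1-B_{u_iu_j}^{-1}B_{v_iv_j},&&\text{if $u_iu_j$ and $v_iv_j$ are distinct edges};\label{eq:gen2}\\
&1-B_{u_1v_2}B_{u_2v_3}B_{u_3v_1},&&\text{if the three edges do not form a cycle}.\label{eq:gen3}
\end{align}
Each of these matrices has the form $1-\sigma A$, where $A$ is a fixed matrix and $\sigma$ is a nonconstant Laurent monomial in the $s_v$. Its determinant is therefore a nonzero Laurent polynomial. So the required choice is possible after we replace $\F$ by a finite extension.

To each element of the ground set we attach a linear map $(\F^N)^3\to\F^N$. To a color $i$ we attach $(X_1,X_2,X_3)\mapsto X_i$. To an edge $u_iu_j$ we attach
\[
(X_1,X_2,X_3)\mapsto X_i-B_{u_iu_j}X_j .
\]
The orientation of the edge does not matter, since reversing it multiplies the map by an invertible matrix. We claim that the maps indexed by a set $I$ have joint rank $Nh(I)$.

By \eqref{eq:gen2}, any two elements of $L_{ij}$ determine $X_i$ and $X_j$. Together with any element outside $L_{ij}$ they determine all three variables. This proves the claim when $I$ has two elements in some $L_{ij}$. For the other sets with $|I|\le2$ the claim is clear. In the remaining case $I$ consists of three edges $u_1v_2$, $u_2v_3$, $u_3v_1$, and the joint rank is
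\[
2N+\operatorname{rank}(1-B_{u_1v_2}B_{u_2v_3}B_{u_3v_1}).
\]
This equals $2N$ for an ordinary triangle and $3N$ for $t_0$. If the edges do not bound a triangle, then they do not form a cycle, and the rank is $3N$ by \eqref{eq:gen3}. The claim is proved.

The joint range of all our maps is a linear subspace $Q\subset(\F^N)^d$. It is uniform, and $|Q_I|=m^{h(I)}$ with $m=|\F|^N$. Thus $h$ satisfies (a).

\subsection{}
Now suppose that $w=1$ in $G$, and assume to the contrary that $h\in\Ent_d$. Lemma~\ref{lem:types} gives uniform sets $Q\subset[n]^d$ with $|Q_I|=n^{h(I)+o(1)}$.

Suppose that $h(J\cup\{e\})=h(J)$. By uniformity, each point of $Q_J$ has $|Q_{J\cup\{e\}}|/|Q_J|=n^{o(1)}$ extensions in $Q_{J\cup\{e\}}$. For each value of $k_J$, keep only the points $k$ with the most frequent value of $k_e$. This reduces the size of our set by a factor of at most $n^{o(1)}$. We do this in turn for all such pairs $(J,e)$, and arrive at a set $Q'\subset Q$ with $|Q'|\ge n^{3-o(1)}$ such that
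\begin{equation}\label{eq:det}
\text{on $Q'$, the coordinates $k_J$ determine $k_e$ whenever } h(J\cup\{e\})=h(J).
\end{equation}
In particular, a point of $Q'$ is determined by its coordinates at the three colors. So the projection of $Q'$ to these coordinates is a set $\Lambda\subset[n]^3$ of density $\kappa=n^{-o(1)}$.

Since $z=1$, the boundary of $t_0$ is contractible in $\Delta_0$. We apply van Kampen's lemma, see \cite[Chapter V]{LS77}. It gives a finite connected plane graph $\D$, possibly with multiple edges, and a homomorphism from $\D$ to the graph of $\Delta$ with the following property. The boundary of each bounded face is mapped bijectively onto the boundary of an ordinary triangle, and the boundary of the unbounded face is mapped bijectively onto that of $t_0$. The graph $\D$ does not depend on $n$. Its vertices inherit colors from $\Delta$. Let $\nu_i$ be the number of vertices of color $i$, and let $\nu=\nu_1+\nu_2+\nu_3$.

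Call a labeling of the vertices of $\D$ by elements of $[n]$ \emph{good} if the labels of any three vertices of colors $1,2,3$ form a point of $\Lambda$. We count the good labelings in two ways.

The lower bound is the familiar box estimate, cf. \cite{Erd64}. If an event of probability $c$ depends on independent variables and one of them is replaced by $\nu_i$ independent copies, then by Jensen's inequality the event holds for all copies with probability at least $c^{\nu_i}$. Doing this for the three colors in turn, we find at least
\begin{equation}\label{eq:many}
\kappa^{\nu_1\nu_2\nu_3}\,n^\nu=n^{\nu-o(1)}
\end{equation}
good labelings.

For the upper bound we extend a good labeling to the edges of $\D$. If $e$ is an edge of $\Delta$ with colors $i,j$, then $k_e=F_e(k_i,k_j)$ on $Q'$ for some function $F_e$, by \eqref{eq:det}. To an edge of $\D$ lying over $e$ we assign the value of $F_e$ at the labels of its ends. On every face, the three vertex labels and the three edge labels are then coordinates of a single point of $Q'$. Hence \eqref{eq:det} gives three rules:
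\begin{enumerate}
\item[(i)] on a bounded face, any two edge labels determine the third one;
\item[(ii)] on the unbounded face, the three edge labels determine the vertex labels;
\item[(iii)] the labels of an edge and of one of its ends determine the label of the other end.
\end{enumerate}

Fix a spanning tree of $\D$. The edges outside it correspond to a spanning tree of the dual graph, which we root at the unbounded face. Moving from the leaves of the dual tree to its root and using (i), we recover all edge labels from the labels of the $\nu-1$ edges of the first tree. Then (ii) and (iii) give all vertex labels. So there are at most $n^{\nu-1}$ good labelings. For large $n$ this contradicts \eqref{eq:many}, and Theorem~\ref{thm:matroid} is proved.

\section{Relation between entropy and dilations}\label{sec:dil}

\subsection{}
In this section we define the frames $\Fr_p(h)$ and prove Theorem~\ref{thm:chain}. We need an embedding of $X_p(h)$ into $\ell^p$, and a map in the opposite direction which covers all signed cells.

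For $a\in E_n$ let $J_na$ be the family of functions
\[
\big(|K_I|\,n^{-h(I)}\big)^\theta\sum_{k\in S}\eps_ka_k\in L^p(\{-1,1\}^K),
\]
indexed by all sets $I$ and all $I$-cells $S$. We regard it as an element of the $\ell^p$-sum of these spaces. By \eqref{eq:khin},
\begin{equation}\label{eq:J}
\|a\|_{E_n}\le\|J_na\|\le C\|a\|_{E_n}.
\end{equation}

Next, for a permutation $\tau$ of $[d]$ define integers $b_i$ and a set $Q^\tau$ by
\[
b_{\tau(j)}=h(\tau([j]))-h(\tau([j-1])),\qquad Q^\tau=[n^{b_1}]\times\dots\times[n^{b_d}].
\]
The polymatroid axioms give $0\le b_i\le h(\{i\})$ and $\sum_{i\in I}b_i\le h(I)$, with equality in the last inequality for the sets $I=\tau([j])$. So $Q^\tau$ is a uniform subset of $K$, and $\|a\|_{E_n}\le\|a\|_{Q^\tau}$ for all $a$. By \eqref{eq:cell}, these two norms coincide on signed $I$-cells if $I=\tau([j])$.

Let $\Omega_\tau$, $T_\tau$ and $R_\tau$ be given by Lemma~\ref{lem:upper} for the set $Q^\tau$, and define
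\[
P_n:\Big(\bigoplus_\tau L^p(\Omega_\tau)\Big)_{\ell^p}\to E_n,\qquad P_n\big((f_\tau)_\tau\big)=\sum_\tau R_\tau f_\tau .
\]
Then $\|P_n\|\le d!$. Given a signed $I$-cell $a$, choose $\tau$ with $I=\tau([|I|])$, and let $u$ have the single nonzero component $T_\tau a$. This shows that
\begin{equation}\label{eq:lift}
\text{every signed cell $a$ equals $P_nu$ for some $u$ with }\|u\|\le C\|a\|_{E_n}.
\end{equation}

All measure spaces here are finite. Taking $\ell^p$-sums over $n$, we therefore get bounded operators $J:X_p(h)\to\ell^p$ and $P:\ell^p\to X_p(h)$. Let $\{e_{n,k}\}$ and $\{e_j\}$ be the unit vector bases of $X_p(h)$ and $\ell^p$. We put
\begin{equation}
\Fr_p(h)=\big\{(Je_{n,k},\,P^*e_{n,k}^*)\big\}_{n,k}\cup\big\{(e_j-JPe_j,\,e_j^*)\big\}_j .
\end{equation}
For $u\in\ell^p$ the two parts of the expansion converge unconditionally to $JPu$ and $u-JPu$. Hence $\Fr_p(h)$ is an unconditional Schauder frame in $\ell^p$. It dilates to the reflexive space $X_p(h)\oplus\ell^p$ by means of the operators
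\begin{equation}\label{eq:natural}
Au=(Pu,u),\qquad B(a,v)=Ja+v-JPv .
\end{equation}

\subsection{}
Assume (a). Given $n$, choose $j\ge0$ with $m^j\le n<m^{j+1}$. The Cartesian power $Q^j$ can be regarded as a uniform subset of $K(n)$. Its projections have sizes $m^{jh(I)}$, which differ from $n^{h(I)}$ by a factor of at most $m^{h([d])}$. By Lemma~\ref{lem:upper}, the identity maps of the spaces $E_n$ factor through finite-dimensional $L^p$ spaces with uniformly bounded constants. So $X_p(h)$ is isomorphic to an infinite-dimensional complemented subspace of $\ell^p$. By Pe\l czy\'nski's theorem \cite{Pel60}, every such subspace is isomorphic to $\ell^p$. This proves (b).

Condition (b) implies (c) because of the dilation \eqref{eq:natural}.

\subsection{}
Finally, assume (c). Let $Z$, $A$ and $B$ be as in \eqref{eq:dilation}, and let $T_0:Z\to L^p(\mu)$ and $R_0:L^p(\mu)\to Z$ be bounded operators with $R_0T_0=\id$. Denote by $z_{n,k}$ the basis vectors of $Z$ which correspond to the first part of the frame. Let $\Pi_n$ be the basis projection onto the span of $\{z_{n,k}\}_{k\in K(n)}$. These projections are uniformly bounded, since the basis is unconditional. For $a\in E_n$ and $f\in L^p(\mu)$ put
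\[
Ta=T_0\sum_ka_kz_{n,k},\qquad Rf=\big(z_{n,k}^*(R_0f)\big)_{k\in K(n)} .
\]
Clearly, $RT=\id$. Since $Bz_{n,k}=Je_{n,k}$, the estimate \eqref{eq:J} gives
\[
\|Rf\|_{E_n}\le\|JRf\|=\|B\Pi_nR_0f\|\le C\|f\|_p .
\]
If $a$ is a signed cell, take $u$ from \eqref{eq:lift}. Then $z_{n,k}^*(Au)=e_{n,k}^*(Pu)=a_k$, and hence
\[
\|Ta\|_p=\|T_0\Pi_nAu\|_p\le C\|a\|_{E_n}.
\]
We may therefore apply Lemma~\ref{lem:lower} to the operators $C^{-1}T$ and $CR$. It gives $n^{\theta\delta(h)}\le2C^2$ for all $n$. Thus $\delta(h)=0$, which is condition (d). This completes the proof of Theorem~\ref{thm:chain}, and with it the proofs of Theorems~\ref{thm:frame} and~\ref{thm:main}.

\end{document}
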